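\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{stat}{Statement}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\bigtriangleup$\par\medskip}

\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Degrees of Generators of the Algebra of Invariants of $n\times n$
Matrices over a Field of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The highest degree of an indecomposable invariant of $d$ matrices of order $n$
is estimated for all $n$, together with the nilpotency degree of a relatively
free $d$-generated algebra with the identity $x^n=0$. In characteristic $p>n$
both numbers are shown to be less than $2n^2$, and at most $n^2$ if $p>2n$. In
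characteristic $0<p\leq n$ both are at least $(d-1)n^3/(288p)$. This lower bound
is shown to be sharp up to a factor $O(\log n)$ when $p$ is fixed and when
$p>n/2$.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an infinite field, $p$ is its characteristic, and $n,d\geq2$.
The group $GL_n(K)$ acts on $d$-tuples of $n\times n$ matrices by simultaneous
conjugation. We write $R=R_{n,d}$ for the graded algebra of polynomial
invariants and $R^+$ for its part of positive degree. The elements of $(R^+)^2$
are called {\it decomposable}. The highest degree $D(n,d,K)$ of an
indecomposable homogeneous invariant is also the highest degree in any minimal
homogeneous system of generators.

Let $X_1,\ldots,X_d$ be generic matrices, and define $\si_j$ by
$\det(I+tX)=\sum_j\si_j(X)t^j$. By Donkin's theorem~\cite{Don}, the invariants
$\si_j(w)$, where $w$ runs over the non-empty words in the $X_i$, generate $R$.
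Which of them are needed is closely related to the structure of the algebra
$N_{n,d}$, the quotient of $K\langle x_1,\ldots,x_d\rangle$ by the ideal
generated by the $n$th powers of all polynomials without constant term. Its
{\it nilpotency degree} $C(n,d,K)$ is the least $C$ such that all words of
length $C$ vanish in $N_{n,d}$.

For $n=3$ the numbers $D=D(n,d,K)$ and $C=C(n,d,K)$ were computed by
Lopatin~\cite{L1}, up to an error of $1$ in some cases, which he removed
in~\cite{L2}. They equal $6$ for $p=0$ or $p>3$, they are $d+O(1)$ for $p=2$,
and they are $3d+O(1)$ for $p=3$. For general $n$ the best estimates known to us
are as follows.

If $p=0$, then $D\leq C\leq n^2$ by Razmyslov~\cite{Raz}, and Goel~\cite{Goel}
has recently replaced $n^2$ by $n^2-2$ for $n\geq3$. Domokos~\cite{Dom} observed
that Razmyslov's proof works for $p>n^2+1$. For $n<p\leq n^2+1$ the bounds
independent of $d$ are exponential in $n$, and Lopatin conjectured that
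$C\leq n^2$ for all $p>n$ (see~\cite[Section~4]{L3}).

If $0<p\leq n$, then $D$ and $C$ tend to infinity with $d$~\cite{DKZ}. In every
characteristic, Derksen and Makam~\cite{DM1} proved $D\leq(d+1)n^4$.
Domokos~\cite{Dom} deduced $C\leq(d+2)n^4$ and extended Kuzmin's bound
$C\geq n(n+1)/2$~\cite{Kuz} to all $p$. The resulting range for $0<p\leq n$ is
$$\max\{d+1,\;n(n+1)/2\}\leq C\leq(d+2)n^4 .$$

We prove the following estimates. Put
$$\Lambda=\frac{d-1}{8}\left\lfloor\frac{p^2}{4}\right\rfloor
\left\lfloor\frac np\right\rfloor^3,\qquad \delta=2n\log_2n+5n .$$
For $0<p\leq n$ we have $\lfloor p^2/4\rfloor\geq2p^2/9$ and
$\lfloor n/p\rfloor\geq n/(2p)$, so that $\Lambda\geq(d-1)n^3/(288p)$.

\begin{theo}\label{thD}
The highest degree $D=D(n,d,K)$ of an indecomposable invariant satisfies:
\begin{enumerate}
\item[] if $p>2n$, then $D\leq n^2$;
\item[] if $n<p<2n$, then $D<2n^2$;
\item[] if $n/2<p\leq n$, then $\Lambda\leq D\leq2dn^2\ln n$;
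\item[] if $0<p\leq n$, then $\Lambda\leq D\leq((d-1)n^2+1)\,\delta$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thC}
The nilpotency degree $C=C(n,d,K)$ of $N_{n,d}$ satisfies:
\begin{enumerate}
\item[] if $p>2n$, then $C\leq n^2$;
\item[] if $n<p<2n$, then $C<2n^2$;
\item[] if $n/2<p\leq n$, then $\Lambda\leq C\leq2dn^2\ln n$;
\item[] if $0<p\leq n$, then $\Lambda\leq C\leq(dn^2+1)\,\delta$.
\end{enumerate}
\end{theo}

Thus, over a fixed field of positive characteristic, both $D$ and $C$ are equal
to $d\,n^{3+o(1)}$ as $n\to\infty$, uniformly in $d\geq2$. The earlier results
left the exponent of $n$ between $2$ and $4$ for fixed $d$. In particular, no
bound quadratic in $n$ holds even for two matrices. For $n/2<p\leq n$ both
numbers are $d\,n^{2+o(1)}$. For $p>n$, Kuzmin's bound shows that $n^2$ is the
exact order of $C$, and also of $D$ when $d\geq3$ (see Lemma~\ref{link}).
Lopatin's conjecture is proved for $p>2n$, and up to a factor $2$ for the
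remaining primes.

We do not obtain exact values, and for small $n$ the special results
of~\cite{L1,L2,L3} are more precise. For general $p\leq n/2$ our upper and lower
bounds differ by a factor $O(p\log n)$.

Section~2 treats large characteristic. It starts from Razmyslov's idea of
twisting by the sign representation~\cite{Raz} (see also~\cite{For}), with the
Mullineux involution in place of conjugation of partitions. For $p<2n$ this
leaves simple modules in all large degrees, and an additional argument is
needed to exclude them. The bound for $p>n/2$ then follows from a recursion of
Lopatin, who had derived a bound of this form from his
conjecture~\cite{L3}.

In Section~3 the general upper bound is obtained from equations of the null
cone, following the method of Derksen~\cite{Der} and
Derksen--Makam~\cite{DM1}. We use Shitov's estimate for the length of matrix
algebras~\cite{Shi}, which was applied to separating invariants in~\cite{DM2}.
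For the lower bound we construct explicit indecomposable traces. The
construction imposes the trace identities of matrices of two orders $r,s$ with
$r+s=p$ simultaneously. This device comes from the work of Razmyslov and Kemer
on prime varieties~\cite{RazB,Kem}.

\section{Associative algebras with the identity $a^n=0$}

\subsection{General remarks}

We use the same symbol for a word in the $x_i$ and for the corresponding word in
the $X_i$. The next lemma is a known consequence of Zubkov's theorem~\cite{Zub};
see~\cite[Lemma~3]{L1} and~\cite[Theorem~1.1]{Dom}.

\begin{lemma}\label{link}
Let $w$ be a non-empty word and let $x$ be a letter.

1) If $w=0$ in $N_{n,d}$, then $\tr(wx)$ is decomposable.

2) The converse holds if $x$ does not occur in $w$. In particular,
$C(n,d,K)\leq D(n,d+1,K)$.
\end{lemma}

For a permutation $\pi$ of a finite set $M$, let $z(\pi)$ be the number of its
cycles. Given $N\times N$ matrices $Z_i$, $i\in M$, put
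\begin{equation}\label{trpi}
\tr_\pi=\sum_{j:M\to\{1,\ldots,N\}}\ \prod_{i\in M}(Z_i)_{j(i),\,j(\pi(i))}.
\end{equation}
This is a product of $z(\pi)$ traces, one for each cycle. By Donkin's theorem
the $\tr_\pi$ span the multilinear invariants of the $Z_i$.

Take $N=n$ and $M=\{1,\ldots,m\}$. The kernel $J_m$ of the linear map
$\pi\mapsto\tr_\pi$ on $KS_m$ is the annihilator of $(K^n)^{\otimes m}$, a
two-sided ideal. Let $\Delta_m$ be the span of the permutations with at least
two cycles. Lemma~\ref{link}, applied with $m$ letters, gives the following
criterion:
\begin{equation}\label{crit}
\mbox{if $J_m+\Delta_m$ contains an $m$-cycle, then $C(n,d,K)<m$ for all $d$.}
\end{equation}
Let $a\mapsto a^*$ be the automorphism of $KS_m$ given by
$\pi^*=\sgn(\pi)\pi$. All $m$-cycles have the same sign, so
$a^*-(-1)^{m-1}a\in\Delta_m$. Hence for every subspace $P$ of $KS_m$
\begin{equation}\label{twist}
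P+\Delta_m=P^*+\Delta_m .
\end{equation}

Until the end of Subsection~\ref{middle} we assume $p>n$. In particular, $p$ is
odd, and every partition with at most $n$ rows is $p$-regular. We write
$\ell(\la)$ for the number of rows of $\la$ and $S^\la$ for the Specht module.
For $p$-regular $\la$, let $L^\la$ be the simple head of $S^\la$, denoted by
$D^\la$ in~\cite{Jam}. Define $\la^*$ by $L^{\la^*}\simeq L^\la\otimes\sgn$.

The simple $KS_m/J_m$-modules are composition factors of the faithful module
$(K^n)^{\otimes m}$. This module is a sum of Young permutation modules for
partitions $\nu$ with $\ell(\nu)\leq n$. Their composition factors are modules
$L^\la$ with $\la$ dominating $\nu$, so $\ell(\la)\leq n$~\cite{Jam}. Call $\la$
{\it admissible} if $\ell(\la)\leq n$ and $\ell(\la^*)\leq n$. Then every simple
module annihilated by $J_m+J_m^*$ is $L^\la$ for an admissible $\la$.

We recall how $\la^*$ is computed. The rim of $\la$ consists of its nodes
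$(i,j)$ with $(i+1,j+1)\notin\la$, read from the top right to the bottom left.
The first segment consists of the first $p$ nodes of the rim. Each further
segment consists of $p$ consecutive rim nodes, starting at the last node of the
row just below the end of the previous segment. The process stops when a
segment reaches the last row, and this final segment is cut short if the rim
ends. The union of the segments is the {\it $p$-rim}. It meets every row.

Put $\la^{(1)}=\la$, and let $\la^{(i+1)}$ be $\la^{(i)}$ with its $p$-rim
removed. Let $a_i$ be the size of that $p$-rim. Put $\mu=\la^*$,
$r_i=\ell(\la^{(i)})$ and $s_i=\ell(\mu^{(i)})$. The Mullineux rule, proved by
Ford and Kleshchev~\cite{FK}, says that the $p$-rim of $\mu^{(i)}$ also has size
$a_i$, and that
\begin{equation}\label{mull}
r_i+s_i=\left\{\begin{array}{ll}
a_i,&\mbox{if } p\mid a_i,\\
a_i+1,&\mbox{otherwise.}
\end{array}\right.
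\end{equation}
Clearly $\sum a_i=|\la|$, and the sequences $r_i$, $s_i$ are non-increasing. Call
an index $i$ {\it large}, {\it exact} or {\it small} if $a_i>p$, $a_i=p$ or
$0<a_i<p$, respectively.

\begin{lemma}\label{columns}
Let $\la$ be admissible.

1) If $i$ is large or small, then $a_i=r_i+s_i-1$, $r_{i+1}<r_i$ and
$s_{i+1}<s_i$. If $i$ is the $j$th such index, then $a_i\leq2(n-j)+1$.

2) The large indices come first, then the exact ones, then the small ones. The
pair $(r_i,s_i)$ is the same for all exact $i$, and its sum is $p$.
\end{lemma}
\begin{proof}
By~(\ref{mull}), $a_i\leq2n<2p$. So $p\nmid a_i$ for a large or small index. The
final segment is then cut short, and therefore contains the whole last row. This
applies to both $\la^{(i)}$ and $\mu^{(i)}$, and 1) follows.

The sum $r_i+s_i$ is at least $p+2$ for a large index, equals $p$ for an exact
one, and is at most $p$ for a small one. After a small index it is at most
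$p-2$. Since $r_i$ and $s_i$ are non-increasing, 2) follows.
\end{proof}

\subsection{The case of characteristic greater than $2n$}

\begin{prop}\label{big}
If $p>2n$, then $C(n,d,K)\leq n^2$.
\end{prop}
\begin{proof}
An admissible partition has no exact index, because $r_i+s_i\leq2n<p$. By
Lemma~\ref{columns} its size is at most $(2n-1)+(2n-3)+\cdots+1=n^2$. So for
$m=n^2+1$ no simple module is annihilated by $J_m+J_m^*$, and
$J_m+J_m^*=KS_m$. It remains to apply~(\ref{twist}) and~(\ref{crit}).
\end{proof}

\subsection{The case of characteristic between $n$ and $2n$}\label{middle}

\begin{prop}\label{mid}
If $n<p<2n$, then $C(n,d,K)<2n^2$.
\end{prop}

The proof rests on three statements. Put $h=(p+1)/2$, so that $h\leq n$. Call a
partition $\la$ with at most $n$ rows {\it deep} if $\la_h>n-h$.

\begin{stat}\label{one}
If $\la$ is admissible and $|\la|\geq n^2$, then $\la$ or $\la^*$ is deep.
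\end{stat}
\begin{proof}
Suppose there is no exact index. Then Lemma~\ref{columns} and $|\la|\geq n^2$
force $a_j=2(n-j)+1$ for $1\leq j\leq n$. One of these numbers is $p$, a
contradiction.

So there are exact indices, with a common pair $(r,s)$, $r+s=p$. Interchanging
$\la$ and $\la^*$ if necessary, assume $r\geq h$. Let $g$ be the last exact
index. Each of the first $g$ removals takes a node from row $h$, so
$\la_h\geq g$.

Suppose that $\la$ is not deep. Then $g\leq n-h$. For all $i\leq g$ we have
$a_i\leq2(n-i)+1$: for large $i$ this is Lemma~\ref{columns}, and for exact $i$
it follows from $p=2h-1$ and $h\leq n-i$. The small $a_i$ are at most $2h-2$ and
decrease by at least $2$ at each step. Hence
$$|\la|\leq\sum_{i=1}^{n-h}\bigl(2(n-i)+1\bigr)+h(h-1)=n^2-h,$$
which is impossible.
\end{proof}

\begin{stat}\label{notboth}
If $\la$ is admissible, then $\la$ and $\mu=\la^*$ are not both deep.
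\end{stat}
\begin{proof}
Let $t$ be the number of large indices. If $t=0$, then $r_1+s_1\leq p$, so one
of $\la,\mu$ has fewer than $h$ rows and is not deep.

Let $t>0$. The integer intervals $[r_{t+1},\,r_t-1]$ and
$[p-s_t+1,\,p-s_{t+1}]$ are non-empty by Lemma~\ref{columns}. They intersect,
since $r_{t+1}+s_{t+1}\leq p$ and $r_t+s_t\geq p+2$. So there are $r,s$ with
$$r+s=p,\qquad r_{t+1}\leq r<r_t,\qquad s_{t+1}\leq s<s_t .$$
We prove by descending induction on $i$ that
\begin{equation}\label{row}
\la^{(i)}_{r+1}\leq s_i-s\qquad(1\leq i\leq t).
\end{equation}
First, $\la^{(i+1)}_{r+1}<s_i-s$. For $i=t$ the left side is zero. For $i<t$
this follows from the induction hypothesis and $s_{i+1}<s_i$.

Since $p<a_i<2p$, the $p$-rim of $\la^{(i)}$ has two segments. The second one
starts at the last node of some row $k\geq2$ and runs to the end of the rim, so
it has $\la^{(i)}_k+r_i-k$ nodes. This number equals $a_i-p=r_i+s_i-1-p$. Thus
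$$\la^{(i)}_k=s_i-s+(k-r-1).$$
The rim nodes of row $k-1$ lie in columns $\geq\la^{(i)}_k$. Hence
$\la^{(i+1)}_{k-1}\geq\la^{(i)}_k-1$. If $k\geq r+2$, we obtain
$\la^{(i+1)}_{r+1}\geq\la^{(i+1)}_{k-1}\geq s_i-s$, a contradiction. So
$k\leq r+1$ and $\la^{(i)}_{r+1}\leq\la^{(i)}_k\leq s_i-s$. This
proves~(\ref{row}).

For $i=1$ we get $\la_{r+1}\leq n-s$, and by symmetry $\mu_{s+1}\leq n-r$. If
$r<h$, then $s\geq h$ and $\la_h\leq\la_{r+1}\leq n-h$. Otherwise $s<h$, and
$\mu_h\leq n-h$ in the same way.
\end{proof}

\begin{stat}\label{restr}
Let $\la$ be a partition of $m$ with at most $n$ rows which is not deep. If
$L^\nu$ is a composition factor of the restriction of $L^\la$ to $S_{m'}$,
$m'\leq m$, then $\nu$ has at most $n$ rows and is not deep.
\end{stat}
\begin{proof}
By the branching rule~\cite{Jam}, the restriction of $S^\la$ is filtered by
modules $S^\kappa$ with $\kappa\subseteq\la$. These $\kappa$ are not deep. So it
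suffices to prove the conclusion for the composition factors $L^\nu$ of
$S^\kappa$, where $\ell(\kappa)\leq n$ and $\kappa$ is not deep. We use
descending induction on $\kappa$ in the dominance order.

Put $\beta_i=\kappa_i+n-i$ for $1\leq i\leq n$. A partition is deep exactly when
at least $h$ of its $\beta$-numbers are $\geq2n-p$. The Jantzen--Schaper
formula~\cite{JM} expresses the sum of the terms of positive index in the
Jantzen filtration of $S^\kappa$ as an integer combination of Specht modules
$S^{\tilde\kappa}$ in the Grothendieck group. Each $\tilde\kappa$ that occurs is
obtained by replacing two $\beta$-numbers $\beta_a>\beta_b$ with $\beta_a+c$
and $\beta_b-c$, where
$$0<c\leq\beta_b,\qquad p\mid c\quad\mbox{or}\quad p\mid\beta_a-\beta_b+c .$$
The term of index $1$ is the radical of $S^\kappa$. So every composition factor
other than $L^\kappa$ occurs in one of these $S^{\tilde\kappa}$.

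Since $\beta_a\geq\beta_a-\beta_b+c>c$, we have $\beta_a\geq p>2n-p$. Therefore
the number of $\beta$-numbers $\geq2n-p$ does not increase, and $\tilde\kappa$
is not deep. It has at most $n$ rows and strictly dominates $\kappa$, so the
induction hypothesis applies to it.
\end{proof}

We turn to Proposition~\ref{mid}.
\medskip

\begin{proof}
Let $m=n^2$. For every deep partition $\la$ of $m$ choose a primitive idempotent
$e_\la\in KS_m$ with $e_\la L^\la\neq0$. It acts non-trivially on a
finite-dimensional module exactly when $L^\la$ is a composition factor of that
module. Let $P$ be the ideal generated by these idempotents. By
Statement~\ref{one}, the ideal $J_m+J_m^*+P+P^*$ annihilates no simple module,
so it equals $KS_m$. Fix an $m$-cycle $\gamma$. By~(\ref{twist}) there are
$a\in P$ and $b\in P^*$ such that
\begin{equation}\label{ab}
\gamma-a,\ \gamma-b\in J_m+\Delta_m .
\end{equation}

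Embed $KS_m\otimes KS_m$ in $KS_{2m}$ in the usual way. Let $\la,\nu$ be deep
partitions of $m$, and let $\kappa$ be an admissible partition of $2m$. Suppose
that $(e_\la\otimes e_\nu^*)L^\kappa\neq0$. Then $L^\la$ occurs in the
restriction of $L^\kappa$ to $S_m$, and $L^\nu$ occurs in that of
$L^{\kappa^*}$. By Statement~\ref{restr} both $\kappa$ and $\kappa^*$ are deep,
contrary to Statement~\ref{notboth}. So the image of $e_\la\otimes e_\nu^*$ in
$KS_{2m}/(J_{2m}+J_{2m}^*)$ is an idempotent of the radical, that is, zero.
Hence
$$a\otimes b\in J_{2m}+J_{2m}^* .$$

Let $\tau$ be the transposition $(m,m+1)$. By~(\ref{twist}),
$\tau(a\otimes b)\in J_{2m}+\Delta_{2m}$. Both $J_m\otimes KS_m$ and
$KS_m\otimes J_m$ lie in $J_{2m}$. So by~(\ref{ab}) the element
$\gamma\otimes\gamma-a\otimes b$ is, modulo $J_{2m}$, a combination of
permutations with at least three cycles. After multiplication by $\tau$ they
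still have at least two cycles. Thus the $2m$-cycle $\tau(\gamma\otimes\gamma)$
belongs to $J_{2m}+\Delta_{2m}$, and~(\ref{crit}) applies.
\end{proof}

\subsection{The case of characteristic between $n/2$ and $n$}

\begin{prop}\label{half}
If $n/2<p\leq n$, then $C(n,d,K)\leq2dn^2\ln n$.
\end{prop}
\begin{proof}
For $p>n/2$, Lopatin~\cite[Theorem~2.5]{L3} proved that
$$C(n,d,K)\leq1+d\sum_{i=2}^n(i-1)\,C(\lfloor n/i\rfloor,d,K),$$
where $C(1,d,K)=1$. Since $p>\lfloor n/i\rfloor$, Propositions~\ref{big}
and~\ref{mid} give $C(\lfloor n/i\rfloor,d,K)\leq2n^2/i^2-1$. So the right side
is at most $2dn^2\sum_{i=2}^n1/i\leq2dn^2\ln n$.
\end{proof}

\section{The algebra of matrix invariants}

\subsection{Auxiliary results}

In this section $p>0$. We use Amitsur's formula~\cite{A} in the form of an
identity of formal power series,
\begin{equation}\label{amitsur}
\det\bigl(I-t(A_1+\cdots+A_q)\bigr)=\prod_c\det\bigl(I-t^{|c|}c\bigr).
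\end{equation}
Here $c$ runs over representatives of the primitive cyclic words in the symbols
$A_1,\ldots,A_q$, and $|c|$ is the length of $c$.

\begin{lemma}\label{null}
Let $K$ be algebraically closed, and let $J$ be the ideal of $R=R_{n,d}$
generated by the homogeneous elements of $R^+$ of degree at most $\delta$. Then
$R/J$ is finite-dimensional.
\end{lemma}
\begin{proof}
The quotient map from the space of tuples to $\operatorname{Spec}R$ is
surjective. So it suffices to show that $J$ does not vanish at a tuple at which
some $\si_j(w)$, $j>0$, is non-zero.

Regard the tuple as a module over the free algebra. Passing to its
semisimplification does not change the values $\si_j(w)$. So let the module be
$V_0\oplus\bigoplus_{i=1}^kV_i^{m_i}$, where all letters act on $V_0$ as zero,
and $V_1,\ldots,V_k$ are pairwise non-isomorphic simple modules with non-zero
action of the letters. By assumption $k\geq1$. Let $q$ be the largest power of
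$p$ dividing all the $m_i$. Put $U=\bigoplus_{i=1}^kV_i^{m_i/q}$ and $u=\dim U$.
Then $qu\leq n$, and $\det(I+tw)=\det_U(I+tw)^q$ for every non-empty word $w$.
Hence $\si_q(w)=\tr_U(w)^q$.

The image of the free algebra in $\operatorname{End}(U)$ is
$A=\prod_{i=1}^k\operatorname{End}(V_i)$. The non-empty words span an ideal of
$A$ with non-zero projection to every factor, so they span $A$. Some $m_i/q$ is
prime to $p$, so $\tr_U$ is non-zero on $A$. By Shitov's theorem~\cite{Shi}, an
algebra generated by a set of $u\times u$ matrices is spanned by the words of
length at most $2u\log_2u+4u$ in these matrices. Multiplying these words by
letters, we find a non-empty word $w$ with $\tr_U(w)\neq0$ and
$|w|\leq2u\log_2u+4u+1$. Then $\si_q(w)\neq0$ and $q|w|\leq\delta$.
\end{proof}

The next lemma is a standard regularity argument (compare~\cite{GLP}). Local
cohomology $H^i$ is taken with support in the ideal of positive degree.

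\begin{lemma}\label{koszul}
Let $R$ be a finitely generated commutative graded algebra with $R_0=K$ and of
Krull dimension $g$. Suppose that all $H^i(R)$ vanish in positive degrees. Let
$J\subseteq R^+$ be an ideal generated by homogeneous elements of degree at most
$\delta$, with $R/J$ finite-dimensional. Then $(R/J)_j=0$ for $j>g\delta$.
\end{lemma}
\begin{proof}
Let $F_\bullet$ be the Koszul complex on a finite set of such generators. Its
homology is finite-dimensional, and $F_i$ is free with generators of degree at
most $i\delta$. Fix $j>g\delta$. Then $H^i(F_i)_j=0$ for all $i$, since $H^i=0$
for $i>g$.

Let $B_i$ and $Q_i$ be the image and the cokernel of $F_{i+1}\to F_i$. The
sequence $0\to B_i\to F_i\to Q_i\to0$ embeds $H^i(Q_i)_j$ in $H^{i+1}(B_i)_j$.
The surjection $Q_{i+1}\to B_i$ has finite-dimensional kernel, so
$H^{i+1}(B_i)\simeq H^{i+1}(Q_{i+1})$. Hence $(R/J)_j=H^0(Q_0)_j$ embeds in
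$H^{g+1}(Q_{g+1})_j=0$.
\end{proof}

\subsection{The case of characteristic greater than $n/2$}

The following comparison is essentially contained in~\cite[Section~6]{L3}. We
include the short argument.

\begin{prop}\label{DC}
If $p>n/2$, then $D(n,d,K)\leq C(n,d,K)$.
\end{prop}
\begin{proof}
Put $C=C(n,d,K)$. By Lemma~\ref{link}, traces of words of length greater than
$C$ are decomposable. Consider a generator $\si_j(w)$, $1\leq j\leq n$, of degree
greater than $C$. If $p\nmid j$, it is decomposable, because by Newton's formula
$j\si_j(w)\equiv\pm\tr(w^j)$ modulo $(R^+)^2$.

Otherwise $j=p$. Since $C\geq n$, we can write $w=uv$ with non-empty $u,v$. As
$2p>n$, the coefficient of $t_1^pt_2^p$ in $\det(I-t_1u-t_2v)$ is zero.
By~(\ref{amitsur}), this coefficient is congruent modulo $(R^+)^2$ to
$\pm\si_p(uv)$ plus a combination of traces of words of length $p|w|$. So
$\si_p(w)$ is decomposable.
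\end{proof}

Together with Propositions~\ref{big}--\ref{half}, this gives the upper bounds in
the first three lines of Theorems~\ref{thD} and~\ref{thC}.

\subsection{The case of characteristic at most $n$: the upper bound}

\begin{prop}\label{upper}
We have $D(n,d,K)\leq((d-1)n^2+1)\delta$ and $C(n,d,K)\leq(dn^2+1)\delta$.
\end{prop}
\begin{proof}
By Lemma~\ref{link} it suffices to bound $D$. Extension of the infinite field
$K$ does not change $D$, so let $K$ be algebraically closed.

Hashimoto~\cite{Has} proved that if a connected reductive group acts linearly on
a polynomial ring which has a good filtration, then the ring of invariants is
strongly $F$-regular. The coordinate ring of the space of matrix tuples has a
good filtration~\cite{Don}. Therefore the Frobenius endomorphism of $R=R_{n,d}$
splits, and it acts injectively on each $H^i(R)$. This action multiplies
degrees by $p$, and $H^i(R)$ vanishes in large degrees. So $H^i(R)$ vanishes in
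all positive degrees.

The Krull dimension of $R$ is $g=(d-1)n^2+1$. By Lemmas~\ref{null}
and~\ref{koszul}, a homogeneous invariant of degree greater than $g\delta$ lies
in $J$. Its degree exceeds those of the generators of $J$, so it is
decomposable.
\end{proof}

\subsection{The case of characteristic at most $n$: the lower bound}

\begin{prop}\label{lower}
If $p\leq n$, then there is a word $w$ with $|w|\geq\max\{\Lambda,2\}$ such
that $\tr(w)$ is indecomposable in $R_{n,d}$. Hence $D(n,d,K)\geq\Lambda$ and
$C(n,d,K)\geq\Lambda$.
\end{prop}

We first prove a criterion of indecomposability. Put
$$k=\lfloor n/p\rfloor,\qquad r=\lfloor p/2\rfloor,\qquad s=p-r,$$
so that $rs=\lfloor p^2/4\rfloor$. Let $\Gamma$ be a finite quiver with at most
$k$ vertices, whose arrows are labelled by the letters $x_1,\ldots,x_d$. Each
arrow is declared either {\it constant} or {\it variable}, in such a way that
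every non-empty closed path contains a variable arrow. A path is a sequence of
consecutive arrows, so a closed path has a specified beginning. The label of a
path is the word read along it.

\begin{stat}\label{criterion}
Let $\gamma$ be a closed path with label $u$ which passes $m_e$ times through
each variable arrow $e$. Assume that

1) $1\leq m_e\leq s$ for all $e$, and $m_{e_0}=1$ for some $e_0$;

2) $\gamma^r$ is the only closed path with label $u^r$ which passes $rm_e$ times
through each variable arrow $e$.

Then $\tr(u^r)$ is indecomposable in $R_{n,d}$.
\end{stat}
\begin{proof}
We construct a homomorphism which annihilates $(R_{n,d}^+)^2$ but not
$\tr(u^r)$.

\medskip
{\bf The target algebra.} Take disjoint sets $M_e$ of size $rm_e$, one for each
variable arrow, and let $M$ be their union. Let $R(N)$ be the algebra of
invariants of generic $N\times N$ matrices $Z_i$, $i\in M$.

Let $T$ be the commutative algebra with basis $t_\pi$, where $\pi$ runs over the
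permutations of all subsets of $M$. The product $t_\pi t_{\pi'}$ is
$t_{\pi\sqcup\pi'}$ if the two subsets are disjoint, and is zero otherwise. Let
$\mathfrak b$ be the span of the following elements, where in each sum $\pi$
runs over the permutations of one subset:
$$\begin{array}{ll}
\sum c_\pi t_\pi,&\mbox{whenever }\sum c_\pi\tr_\pi=0\mbox{ in }R(r),\\[2pt]
\sum(-1)^{z(\pi)}c_\pi t_\pi,&\mbox{whenever }\sum c_\pi\tr_\pi=0
\mbox{ in }R(s).
\end{array}$$
Then $\mathfrak b$ is an ideal, and $B=T/\mathfrak b$ is the direct sum of
components indexed by the subsets of $M$. We have algebra homomorphisms
$$\alpha:R(r)\to B,\quad\tr_\pi\mapsto t_\pi,\qquad\quad
\beta:R(s)\to B,\quad\tr_\pi\mapsto(-1)^{z(\pi)}t_\pi,$$
which by definition vanish on all multihomogeneous components of degree at least
$2$ in some $Z_i$. For a non-empty word $v$ in the $Z_i$ put
$[v]=\alpha(\tr v)$. Then $[v]^2=0$, $\beta(\tr v)=-[v]$, and both maps
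annihilate $\si_j(v)$ for $j\geq2$.

\medskip
{\bf The homomorphism.} For a variable arrow put $Y_e=\sum_{i\in M_e}Z_i$, and
for a constant arrow put $Y_e=I_N$. Define block matrices
$$X_a(N)=\sum E_{ij}\otimes Y_e\qquad(1\leq a\leq d),$$
where the sum is over the arrows $e:i\to j$ labelled $x_a$, and the $E_{ij}$ are
matrix units. For a non-empty word $w$, let $w(N)$ be its value at these
matrices.

Expand $w(N)$ as a sum of terms $E_{ij}\otimes v$, where $v$ is a word in the
$Z$'s, and apply~(\ref{amitsur}). A product of such terms is zero or has the
same form. It gives the factor $1$ unless $i=j$. If $i=j$, then $v$ comes from a
closed path, and so is non-empty. Hence
$$\det(I-t\,w(N))=\prod_\nu\det(I_N-t^{j_\nu}v_\nu),$$
where the exponents $j_\nu>0$ and the non-empty words $v_\nu$ do not depend on
$N$. Since $(1-t^j[v])(1+t^j[v])=1$, we obtain
\begin{equation}\label{inverse}
\alpha\bigl(\det(I-t\,w(r))\bigr)\cdot\beta\bigl(\det(I-t\,w(s))\bigr)=1 .
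\end{equation}

Since $kr+ks\leq n$, we can substitute for $X_a$ the block diagonal matrix with
blocks $X_a(r)$, $X_a(s)$ and a zero block, using independent variables in the
first two blocks. This gives a homomorphism $R_{n,d}\to R(r)\otimes R(s)$. Fix
$i_0\in M$ and let $\eps^2=0$. Let $\alpha_\eps:R(r)\to B[\eps]$ be the
substitution $Z_{i_0}\mapsto(1+\eps)Z_{i_0}$ followed by $\alpha$. Composing
with $f\otimes g\mapsto\alpha_\eps(f)\beta(g)$, we get a homomorphism
$$\theta:R_{n,d}\to B[\eps].$$
By~(\ref{inverse}), $\theta(\si_j(w))\in\eps B$ for all $j>0$. So
$\theta(R_{n,d}^+)\subseteq\eps B$, and $\theta$ annihilates all decomposable
invariants.

Write $\tr(u^r(N))=\sum_v\tr v$, where the list of non-empty words $v$ does not
depend on $N$. Then $\theta(\tr(u^r))=\eps\sum[v]$, the sum being over the $v$
which contain $Z_{i_0}$. Let $\sum f_\pi\tr_\pi$ be the sum of those terms
$\tr v$ in which every $Z_i$, $i\in M$, occurs exactly once. The component of
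$\theta(\tr(u^r))$ indexed by $M$ is the image of $\eps\sum f_\pi t_\pi$. It
remains to prove that $F=\sum f_\pi t_\pi$ does not belong to $\mathfrak b$.

\medskip
{\bf A linear function vanishing on the relations.} Split each $M_e$ into $m_e$
blocks of size $r$. Let $H$ be the group of permutations of $M$ which preserve
every block. For a permutation $\pi$ of $M$ put
$$\varphi(t_\pi)=\sum_{\tau\in H}\sgn(\tau)\,r^{z(\tau\pi)}\in K .$$
By~(\ref{trpi}), for every $N$ and every $\tau$ we have
\begin{equation}\label{units}
\sum_{j:M\to\{1,\ldots,N\}}\tr_\pi\Big|_{Z_i=E_{j(\tau(i)),\,j(i)}}
=N^{z(\tau\pi)},
\end{equation}
because the left side counts the maps $j$ which are constant on the cycles of
$\tau\pi$. So a relation $\sum c_\pi\tr_\pi=0$ in $R(N)$ implies
$\sum c_\pi N^{z(\tau\pi)}=0$ for all $\tau$. Taking $N=r$, we see that
$\varphi$ annihilates the relations of the first kind. Since $s=-r$ in $K$,
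$$\sgn(\tau)(-1)^{z(\pi)}r^{z(\tau\pi)}=s^{z(\tau\pi)} .$$
Taking $N=s$, we see that $\varphi$ also annihilates those of the second kind.
Thus $\varphi$ vanishes on the component of $\mathfrak b$ indexed by $M$.

\medskip
{\bf The value $\varphi(F)$.} Let $N=r$, and regard the $Y_e$, for variable $e$,
as independent generic matrices. By condition 2), the component of
$\tr(u^r(r))$ of degree $rm_e$ in each $Y_e$ is
$$f=\tr\bigl((AY_{e_0})^r\bigr),$$
where $A$ is a product containing $m_e$ factors $Y_e$ for each $e\neq e_0$. So
$\sum f_\pi\tr_\pi$ is the complete linearization of $f$. Its values at matrix
units are the corresponding iterated partial derivatives of $f$.

Let $\partial_{ab}$ be the derivatives with respect to the entries of $Y_e$, and
put $\Omega_e=\det(\partial_{ab})$. When $\varphi(F)$ is computed by means
of~(\ref{units}), each block of $M_e$ contributes the operator
$$\sum_{j_1,\ldots,j_r=1}^r\ \sum_{\tau\in S_r}\sgn(\tau)
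\prod_{i=1}^r\partial_{j_{\tau(i)}j_i}=r!\,\Omega_e .$$
Hence $\varphi(F)=\prod_e(r!\,\Omega_e)^{m_e}f$.

For an $r\times r$ matrix $Y=(y_{ab})$ and $\tau\in S_r$, the coefficient of
$\prod_iy_{i\tau(i)}$ in $\tr(Y^r)$ is $r$ if $\tau$ is an $r$-cycle, and is $0$
otherwise. So $\Omega\tr(Y^r)=(-1)^{r-1}r!$, and the chain rule gives
$$\Omega_{e_0}f=(-1)^{r-1}r!\,\det A
=(-1)^{r-1}r!\prod_{e\neq e_0}(\det Y_e)^{m_e}.$$
Cayley's identity (see~\cite{CSS}) states that
$$\Omega(\det Y)^a=a(a+1)\cdots(a+r-1)(\det Y)^{a-1}.$$
We need it only for $1\leq a\leq s$, and then $a+r-1\leq p-1$. Thus, up to sign,
$\varphi(F)$ is a product of positive integers less than $p$. So
$\varphi(F)\neq0$ and $F\notin\mathfrak b$.
\end{proof}

We now construct the word required in Proposition~\ref{lower}.
\medskip

\begin{proof}
Let $k\leq2$. Take one vertex with $d$ variable loops labelled
$x_1,\ldots,x_d$, and put $u=x_1x_2^s\cdots x_d^s$. Statement~\ref{criterion}
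applies, and $|u^r|>rs(d-1)\geq\Lambda$.

Let $k\geq3$, and put $l=\lceil k/2\rceil$. The vertices of $\Gamma$ are
$1,\ldots,k$. The constant arrows are $i\to i+1$ for $1\leq i<k$, all labelled
$x_1$. For $1\leq i,j\leq l$ and $2\leq a\leq d$ there is a variable arrow
$$e(i,j,a):\ k+1-i\longrightarrow j\qquad\mbox{labelled }x_a .$$
Put $m_e=1$ for $e_0=e(l,l,2)$, and $m_e=s$ for all other variable arrows.

Consider an auxiliary directed graph on $\{1,\ldots,l\}$ which has, for each
$e=e(i,j,a)$, exactly $m_e$ edges $i\to j$ marked $a$. It is connected, and at
each vertex the in-degree equals the out-degree. So it has an Euler circuit. Let
the $t$th edge of this circuit be $j_{t-1}\to j_t$, marked $a_t$. Replace this
edge by the arrow $e(j_{t-1},j_t,a_t)$, followed by the $k+1-2j_t\geq0$ constant
arrows leading from $j_t$ to $k+1-j_t$. We obtain a closed path $\gamma$ in
$\Gamma$ which satisfies condition 1) and has the label
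$$u=\prod_t x_{a_t}x_1^{\,k+1-2j_t}.$$

To verify condition 2), repeat the sequence $(j_t,a_t)$ $r$ times and read the
index $t$ cyclically. Consider a closed path with label $u^r$ which uses each
variable arrow $rm_e$ times. Its variable arrows are $e(i'_{t-1},j'_t,a_t)$ for
some $i'_t,j'_t$. The $t$th run of constant arrows leads from $j'_t$ to
$k+1-i'_t$ and has length $k+1-2j_t$. Hence
$$i'_t+j'_t=2j_t .$$
The path uses the same variable arrows as $\gamma^r$, with the same
multiplicities. So both $(i'_t)$ and $(j'_t)$ are rearrangements of $(j_t)$, and
$$\sum_t(i'_t-j'_t)^2=2\sum_t(i'_t)^2+2\sum_t(j'_t)^2-4\sum_tj_t^2=0 .$$
These are integers, so $i'_t=j'_t=j_t$ for all $t$, and the path is $\gamma^r$.
By Statement~\ref{criterion}, $\tr(u^r)$ is indecomposable.

Each edge of the Euler circuit ending at $j$ contributes $k+2-2j$ letters to
$u$. Therefore
\begin{align*}
|u|&=s(d-1)\,l\sum_{j=1}^l(k+2-2j)-(s-1)(k+2-2l)\\
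&\geq s(d-1)\bigl(l^2(k+1-l)-2\bigr).
\end{align*}
The last bracket equals $l^3+l^2-2$ for $k=2l$, and $l^3-2$ for $k=2l-1$. Since
$l\geq2$, it is at least $k^3/8$ in both cases. So
$|u^r|\geq rs(d-1)k^3/8=\Lambda$.

In all cases $w=u^r$ has length at least $2$. By Lemma~\ref{link}, the word
obtained from $w$ by deleting its last letter is non-zero in $N_{n,d}$. Hence
$C(n,d,K)\geq|w|\geq\Lambda$.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} give the remaining inequalities of
Theorems~\ref{thD} and~\ref{thC}.

\begin{thebibliography}{99}

\bibitem{A} S.A. Amitsur, On the characteristic polynomial of a sum of matrices,
{\it Linear Multilinear Algebra} 8 (1980), 177--182.

\bibitem{CSS} S. Caracciolo, A.D. Sokal, A. Sportiello, Algebraic/combinatorial
proofs of Cayley-type identities for derivatives of determinants and pfaffians,
{\it Adv. Appl. Math.} 50 (2013), 474--594.

\bibitem{Der} H. Derksen, Polynomial bounds for rings of invariants,
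{\it Proc. Amer. Math. Soc.} 129 (2001), 955--963.

\bibitem{DM1} H. Derksen, V. Makam, Generating invariant rings of quivers in
arbitrary characteristic, {\it J. Algebra} 489 (2017), 435--445.

\bibitem{DM2} H. Derksen, V. Makam, Algorithms for orbit closure separation for
invariants and semi-invariants of matrices, {\it Algebra Number Theory} 14
(2020), 2791--2813.

\bibitem{Dom} M. Domokos, Polynomial bound for the nilpotency index of finitely
generated nil algebras, {\it Algebra Number Theory} 12 (2018), 1233--1242.

\bibitem{DKZ} M. Domokos, S.G. Kuzmin, A.N. Zubkov, Rings of matrix invariants
in positive characteristic, {\it J. Pure Appl. Algebra} 176 (2002), 61--80.

\bibitem{Don} S. Donkin, Invariants of several matrices, {\it Invent. Math.} 110
(1992), 389--401.

\bibitem{FK} B. Ford, A.S. Kleshchev, A proof of the Mullineux conjecture,
{\it Math. Z.} 226 (1997), 267--308.

\bibitem{For} E. Formanek, The Nagata--Higman theorem, {\it Acta Appl. Math.} 21
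(1990), 185--192.

\bibitem{Goel} D. Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman
index is at most $n^2-2$ for $n\geq3$, arXiv:2611.26641.

\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, On a theorem of Castelnuovo,
and the equations defining space curves, {\it Invent. Math.} 72 (1983),
491--506.

\bibitem{Has} M. Hashimoto, Good filtrations of symmetric algebras and strong
$F$-regularity of invariant subrings, {\it Math. Z.} 236 (2001), 605--623.

\bibitem{Jam} G.D. James, {\it The Representation Theory of the Symmetric
Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JM} G. James, A. Mathas, A $q$-analogue of the Jantzen--Schaper
theorem, {\it Proc. London Math. Soc.} 74 (1997), 241--274.

\bibitem{Kem} A.R. Kemer, Remarks on the prime varieties, {\it Israel J. Math.}
96 (1996), 341--356.

\bibitem{Kuz} E.N. Kuzmin, On the Nagata--Higman theorem (in Russian), in:
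{\it Mathematical Structures, Computational Mathematics, Mathematical Modeling},
Sofia, 1975, 101--107.

\bibitem{L1} A.A. Lopatin, The algebra of invariants of $3\times3$ matrices over
a field of arbitrary characteristic, {\it Comm. Algebra} 32 (2004), 2863--2883;
arXiv:math/0606486.

\bibitem{L2} A.A. Lopatin, Relatively free algebras with the identity $x^3=0$,
{\it Comm. Algebra} 33 (2005), 3583--3605.

\bibitem{L3} A.A. Lopatin, On the nilpotency degree of the algebra with identity
$x^n=0$, {\it J. Algebra} 371 (2012), 350--366; arXiv:1106.0950.

\bibitem{Raz} Yu.P. Razmyslov, Trace identities of full matrix algebras over a
field of characteristic zero (in Russian), {\it Izv. Akad. Nauk SSSR Ser. Mat.}
38 (1974), 723--756.

\bibitem{RazB} Yu.P. Razmyslov, {\it Identities of Algebras and Their
Representations}, Amer. Math. Soc., 1994.

\bibitem{Shi} Ya. Shitov, An improved bound for the lengths of matrix algebras,
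{\it Algebra Number Theory} 13 (2019), 1501--1507.

\bibitem{Zub} A.N. Zubkov, A generalization of the Razmyslov--Procesi theorem,
{\it Algebra and Logic} 35 (1996), 241--254.

\end{thebibliography}
\end{document}
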